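\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short construction of non-standard real-analytic\\ realizations of circle rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Banerjee's theorem that the two dimensional torus carries uniquely ergodic, area preserving, real-analytic diffeomorphisms metrically isomorphic to irrational rotations of the circle. The conjugation step uses one explicit shear, and one estimate on this shear yields both unique ergodicity and the isomorphism. The isomorphism obtained is continuous, and the proof extends to all higher dimensions.
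\end{abstract}

\section{Introduction}

A volume preserving diffeomorphism is a \emph{non-standard realization} of another one if the two are isomorphic as measure preserving systems without being smoothly conjugate. The basic test case is to realize an irrational rotation of the circle on a surface.

D.~V. Anosov and A. Katok \cite{AK} did this in the $C^\infty$ category, for certain Liouville rotations, with their \emph{approximation by conjugation} method. B. Fayad, M. Saprykina and A. Windsor \cite{FSW} later treated all Liouville rotations and obtained uniquely ergodic realizations on tori. The real-analytic problem is harder, because the complex domains of the successive conjugates tend to shrink (see \cite[Section 7]{FK}).

Real-analytic realizations on $\T^2$ were found by S. Banerjee \cite{Ba}. At each stage of his construction a composition of four maps, three of them built from entire approximations of step functions, rearranges a partition of the torus outside a small error set. The isomorphism comes from an extension of a lemma of \cite{AK} to partitions that are only approximately nested. Unique ergodicity then requires a separate estimate of the visits of each orbit to the error set. Banerjee and P. Kunde \cite{BK} developed this block-sliding technique into a general framework, which also gives an explicit class of realizable rotation numbers.

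The aim of this paper is a simpler proof of the main result of \cite{Ba}, which is the first sentence of the following statement.

\begin{theorem}\label{main}
There are a real-analytic diffeomorphism $T$ of $\T^2$ and an irrational number $\alpha$ such that $T$ preserves the Lebesgue measure, is uniquely ergodic, and is metrically isomorphic to the rotation of the circle by $\alpha$. Moreover, one can arrange that $\alpha$ is Liouville, that $T$ and $T^{-1}$ are homotopic to the identity and have entire lifts, and that the isomorphism is a continuous map $\T^2\to\T^1$.
\end{theorem}

Our conjugating map is the shear
\[
h(x,y)=(x,y)+\psi(y-Nx)\,\Big(\frac1N,\,1\Big),
\]
where $\psi$ is a trigonometric polynomial close in $L^1$ to the sawtooth function and $N$ is a large integer. It hardly changes the first coordinate, so the factor map to the circle survives in the limit. On the other hand, $h^{-1}(x,y)$ is close to $(x,Nx)$ on average along \emph{every} horizontal circle. This makes the factor map invertible almost everywhere for \emph{every} invariant measure, with the same inverse, and both conclusions of the theorem follow at once. No partitions, error sets or growth conditions on denominators are needed. The only tools are Baire's theorem and textbook facts of analysis.

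The framework of the proof is borrowed. The Baire category form of the Anosov--Katok method is due to A. Fathi and M. Herman \cite{FH}. Entire shears are the usual conjugacies in analytic constructions on the torus, see \cite{S,Ba,BCJ}. Keeping a continuous circle factor through an area preserving analytic construction is an idea of F. B\'eguin, S. Crovisier and T. J\"ager \cite{BCJ}, whose goal was to make the fibres pseudo-circles. T. Downarowicz and E. Glasner \cite{DG} showed that being an isomorphic extension of a given uniquely ergodic factor is a $G_\delta$ property, and L. Haupt and T. J\"ager \cite{HJ} used such a characterization to build uniquely ergodic $C^\infty$ skew products on $\T^2$ isomorphic to their base rotation; there the invariant measure is singular. Our Lemma \ref{criterion} is an elementary variant of their criteria. What we contribute is the sawtooth shear of Lemma \ref{shear}, which satisfies such a criterion while being entire and area preserving.

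Theorem \ref{main} is proved in Sections \ref{prelim}--\ref{existence}. Section \ref{higher} proves it for tori of higher dimension, a case outlined in \cite{Ba}. Like \cite{Ba}, and unlike \cite{BK}, we do not specify which rotation numbers occur.

\section{Preliminaries}\label{prelim}

We write $\mu$ and $\lambda$ for the Lebesgue probability measures on $\T^2=\R^2/\Z^2$ and $\T^1=\R/\Z$, and $\|t\|$ for the distance from $t$ to the nearest integer. The torus has the metric
\[
\dist\big((x,y),(x',y')\big):=\|x-x'\|+\|y-y'\|.
\]
Let $\pi_1(x,y):=x$, and $\phi^t(x,y):=(x+t,y)$ for $t\in\R$.

If $\alpha$ is irrational and $f$ is a continuous function on $\T^2$, then
\begin{equation}\label{weyl}
\frac1m\sum_{j=0}^{m-1}f(x+j\alpha,y)\ \xrightarrow{m\to\infty}\ \int_0^1f(t,y)\,dt\qquad\text{uniformly in }(x,y).
\end{equation}
Indeed, for a character of $\T^2$ one sums a geometric progression, and linear combinations of characters are uniformly dense. In particular $\lambda$ is the only Borel probability measure on $\T^1$ invariant under $x\mapsto x+\alpha$.

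\subsubsection*{The group of entire diffeomorphisms}

Let $\cG$ be the group of bijections $F:\C^2\to\C^2$ such that $F$ and $F^{-1}$ are holomorphic and
\begin{equation}\label{group}
F(\R^2)=\R^2,\qquad \det DF\equiv1,\qquad F(z+k)=F(z)+k\quad(z\in\C^2,\ k\in\Z^2).
\end{equation}
It contains every $\phi^t$. Each $F\in\cG$ induces a $\mu$-preserving real-analytic diffeomorphism of $\T^2$ homotopic to the identity, which we denote by the same letter.

We give $\cG$ the topology of locally uniform convergence of maps and of their inverses, defined by the metric
\[
\sum_{r=1}^\infty 2^{-r}\min\Big\{1,\ \max_{|z|\le r}\big(|F(z)-G(z)|+|F^{-1}(z)-G^{-1}(z)|\big)\Big\}.
\]
Composition is continuous under locally uniform convergence, and convergence in $\cG$ implies uniform convergence on $\T^2$. The metric is complete. Indeed, if $(F_n)$ is Cauchy, then $F_n$ and $F_n^{-1}$ converge locally uniformly, together with their derivatives, to holomorphic maps. These limits are inverse to each other and inherit \eqref{group}.

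\subsubsection*{Approximation by conjugation with a factor map}

We record each conjugate of $\phi^\alpha$ together with its factor map to the circle. For $H\in\cG$ and $\alpha\in\R$ put
\[
[H,\alpha]:=\big(H^{-1}\circ\phi^\alpha\circ H,\ \pi_1\circ H,\ \alpha\big)\ \in\ \cG\times C^0(\T^2,\T^1)\times\R,
\]
where the middle factor has the uniform metric. Let $\cA$ be the closure of the set of all these triples. It is a non-empty complete metric space. Every $(T,K,\alpha)\in\cA$ satisfies
\begin{equation}\label{factor}
K\circ T=K+\alpha \pmod 1,
\end{equation}
because this relation holds for each $[H,\alpha]$ and passes to uniform limits. For fixed $H$ the map $\alpha\mapsto[H,\alpha]$ is continuous, so the triples $[H,p/q]$ with $p/q$ rational are dense in $\cA$.

\section{A measure theoretic criterion}

Let $T:\T^2\to\T^2$ and $K:\T^2\to\T^1$ be continuous, and let $\delta>0$. We call the pair $(T,K)$ \emph{$\delta$-invertible} if there are a continuous map $\gamma:\T^1\to\T^2$ and an integer $m\ge1$ such that
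\begin{equation}\label{inv}
\max_{z\in\T^2}\ \frac1m\sum_{j=0}^{m-1}\dist\big(T^jz,\ \gamma(K(T^jz))\big)<\delta .
\end{equation}

\begin{lemma}\label{criterion}
Let $(T,K,\alpha)\in\cA$. Suppose that $\alpha$ is irrational and that $(T,K)$ is $2^{-n}$-invertible for every $n\ge1$. Then $T$ is uniquely ergodic, and $K$ is a metric isomorphism from $(\T^2,\mu,T)$ to the rotation of $(\T^1,\lambda)$ by $\alpha$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be as in \eqref{inv} for $\delta=2^{-n}$. Define a Borel map $\Gamma:\T^1\to\T^2$ by $\Gamma(x):=\lim_n\gamma_n(x)$ where the limit exists, and $\Gamma(x):=(0,0)$ elsewhere.

Let $\nu$ be any $T$-invariant Borel probability measure. Integrating the average in \eqref{inv} with respect to $\nu$ gives
\[
\int\dist\big(z,\gamma_n(K(z))\big)\,d\nu(z)<2^{-n}.
\]
So $\sum_n\dist(z,\gamma_n(K(z)))$ is finite for $\nu$-almost every $z$, and for such $z$ we have $\Gamma(K(z))=z$. By \eqref{factor} the measure $K_*\nu$ is invariant under the rotation by $\alpha$, hence equal to $\lambda$. Therefore
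\[
\nu=\Gamma_*K_*\nu=\Gamma_*\lambda .
\]
The right side does not depend on $\nu$, so $\mu$ is the only invariant probability measure.

Finally, $K$ and $\Gamma$ are mutually inverse bijections between the Borel sets $A:=\{z:\Gamma(K(z))=z\}$ and $B:=\{x:K(\Gamma(x))=x\}$. We have shown that $\mu(A)=1$ and $K_*\mu=\lambda$, so also $\lambda(B)=\mu(K^{-1}B)=1$. With \eqref{factor}, this says that $K$ is a metric isomorphism.
\end{proof}

\section{Construction of the conjugating shear $h$}

\begin{lemma}\label{shear}
For every integer $q\ge1$ and every $\e>0$ there are $h\in\cG$ and a continuous map $c:\T^1\to\T^2$ such that
\begin{enumerate}
\item[(1)] $h\circ\phi^{1/q}=\phi^{1/q}\circ h$ in $\cG$;
\item[(2)] $\|\pi_1(h(z))-\pi_1(z)\|<\e$ for every $z\in\T^2$;
\item[(3)] $\displaystyle\int_0^1\dist\big(h^{-1}(x,y),c(x)\big)\,dx<\e$ for every $y\in\T^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
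Trigonometric polynomials are dense in $L^1[0,1]$. So we can choose first a real trigonometric polynomial $\psi$ of period $1$, and then a positive multiple $N$ of $q$, such that
\[
\int_0^1|t-\psi(t)|\,dt<\frac\e2\qquad\text{and}\qquad\frac1N\max_{t\in\R}|\psi(t)|<\frac\e2 .
\]
Write $w:=y-Nx$ and define
\[
h(x,y):=\Big(x+\frac{\psi(w)}N,\ y+\psi(w)\Big),\qquad c(x):=(x,Nx).
\]
In the linear coordinates $(x,w)$ on $\C^2$ the map $h$ reads $(x,w)\mapsto(x+\psi(w)/N,\,w)$. Hence it has Jacobian determinant $1$, and its inverse is obtained by replacing $\psi$ with $-\psi$. Both maps are entire and preserve $\R^2$. The translations by $(1/q,0)$ and $(0,1)$ change $w$ by integers, so they commute with $h$. This proves that $h\in\cG$ and that (1) holds. Statement (2) holds by the choice of $N$.

For (3), observe that
\[
h^{-1}(x,y)-c(x)=\Big(-\frac{\psi(w)}N,\ w-\psi(w)\Big).
\]
Fix $y$. As $x$ runs over $[0,1]$, the variable $w$ runs at constant speed over exactly $N$ periods of the $1$-periodic function $t\mapsto\|t-\psi(t)\|$. Thus
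\[
\int_0^1\dist\big(h^{-1}(x,y),c(x)\big)\,dx\le\frac\e2+\int_0^1\|t-\psi(t)\|\,dt<\e .\qedhere
\]
\end{proof}

\begin{remark}
The distance from $h^{-1}(x,y)$ to $c(x)$ cannot be small everywhere. It is, however, constant along lines of slope $N$, so all horizontal circles see the same distribution of errors. In \cite{Ba} a similar slanting of the error set is the task of the fourth conjugating map.
\end{remark}

\section{Existence of a uniquely ergodic limit isomorphic to a rotation}\label{existence}

The set $\cL$ of Liouville numbers is dense in $\R$ and consists of irrationals. It is the intersection of the open sets
\[
O_n:=\big\{\alpha\in\R:\ 0<|\alpha-p/q|<q^{-n}\text{ for some }p,q\in\Z\text{ with }q\ge2\big\},\qquad n\ge1.
\]

\begin{proposition}\label{dense}
For every $n\ge1$ the set
\[
\cU_n:=\big\{(T,K,\alpha)\in\cA:\ \alpha\in O_n\text{ and $(T,K)$ is $2^{-n}$-invertible}\big\}
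\]
is open and dense in $\cA$.
\end{proposition}

\begin{proof}
For fixed $\gamma$ and $m$, the left side of \eqref{inv} is a continuous function of $(T,K)$ in the uniform topology. Hence $\cU_n$ is open.

For density it is enough to approximate a given triple $[H,p/q]$. Let $L$ be a Lipschitz constant for $H^{-1}$ on $\T^2$, and take any $\e>0$ with $L\e<2^{-n}$. Let $h$ and $c$ be given by Lemma \ref{shear} for $q$ and $\e$. By (1), the triples $[h\circ H,p/q]$ and $[H,p/q]$ differ only in their second entries, and by (2) these entries are $\e$-close. Furthermore, $[h\circ H,\alpha]$ tends to $[h\circ H,p/q]$ as $\alpha\to p/q$ within $\cL$. Since $\e$ can be arbitrarily small, it remains to check that
\[
(T,K,\alpha):=[h\circ H,\alpha]\in\cU_n\qquad\text{for every }\alpha\in\cL .
\]

Put $\gamma:=H^{-1}\circ c$. Given $z\in\T^2$, write $(x,y):=h(H(z))$. Then
\[
T^jz=H^{-1}\big(h^{-1}(x+j\alpha,y)\big),\qquad \gamma(K(T^jz))=H^{-1}\big(c(x+j\alpha)\big).
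\]
So the average in \eqref{inv} is at most
\[
\frac Lm\sum_{j=0}^{m-1}\dist\big(h^{-1}(x+j\alpha,y),\ c(x+j\alpha)\big).
\]
By \eqref{weyl} this converges, uniformly in $(x,y)$, to $L\int_0^1\dist(h^{-1}(t,y),c(t))\,dt$. By (3) the limit is at most $L\e<2^{-n}$ for every $y$. Thus \eqref{inv} holds with $\delta=2^{-n}$ when $m$ is large. As $\alpha\in\cL\subset O_n$, the triple lies in $\cU_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Baire's theorem, $\bigcap_n\cU_n$ contains a triple $(T,K,\alpha)$. Here $T\in\cG$, the map $K$ is continuous, and $\alpha$ is Liouville. By Lemma \ref{criterion}, $T$ is uniquely ergodic and $K$ is a metric isomorphism to the rotation by $\alpha$.
\end{proof}

\begin{remark}
The diffeomorphism $T$ is minimal, since its only invariant probability measure has full support. Its metric entropy is that of a rotation, so its topological entropy is zero by the variational principle.
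\end{remark}

\section{The construction on tori of higher dimension}\label{higher}

\begin{theorem}
Theorem \ref{main} holds with $\T^d$ in place of $\T^2$, for every $d\ge2$.
\end{theorem}

\begin{proof}
Let $y$ range over $\T^{d-1}$, let $\dist$ be the sum of the $d$ coordinate distances, and define $\cG$ on $\C^d$. The dimension was used only in the proof of Lemma \ref{shear}, which we now extend by induction on $d$.

Let $d\ge3$ and write points as $(x,u,v)\in\T^1\times\T^{d-2}\times\T^1$. Let $h_0$ and $c_0$ be given by the lemma on $\T^{d-1}$ for $q$ and $\e/2$. Put $h_1(x,u,v):=(h_0(x,u),v)$, and let $L\ge1$ be a Lipschitz constant for $h_1^{-1}$ on $\T^d$. Let $h_2$ fix $u$ and act on $(x,v)$ by the two dimensional shear for $q$ and $\e/(2L)$, and let $N$ be the integer used in that shear. Define
\[
h:=h_2\circ h_1,\qquad c(x):=(c_0(x),Nx).
\]
Both factors commute with $\phi^{1/q}$ and move the first coordinate by less than $\e/2$, which gives (1) and (2). The triangle inequality through the point $h_1^{-1}(x,u,Nx)=(h_0^{-1}(x,u),Nx)$ gives
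\[
\dist\big(h^{-1}(x,u,v),c(x)\big)\le L\dist\big(h_2^{-1}(x,u,v),(x,u,Nx)\big)+\dist\big(h_0^{-1}(x,u),c_0(x)\big).
\]
For every $(u,v)$, each term on the right has integral in $x$ less than $\e/2$. This is (3).
\end{proof}

\end{document}
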